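# A two-point entropy inequality and least energy nodal solutions of the biharmonic Lane–Emden problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen, Cheng and Zhao on least energy nodal solutions of $\Delta^2u=|u|^{p-1}u$ in dimension four as $p\to\infty$. The main tool is a two-point inequality for logarithmic potentials, which follows directly from Jensen's inequality. The proof needs no blow-up analysis, Pohozaev identity, classification theorem or Adams inequality. It also shows that the two concentration points minimize the Kirchhoff–Routh function.

## 1. Introduction

Let $\Omega\subset\mathbb R^4$ be a bounded $C^{4,\alpha}$ domain. For $p>1$ consider

$$
\Delta^2u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}
$$

Let $G$ be the Green function of $\Delta^2$ with these boundary conditions. We assume throughout that

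$$
G>0\quad\text{in }\Omega\times\Omega. \tag{G}
$$

The regular part of $G$ and the Kirchhoff–Routh function are

$$
H(x,y)=G(x,y)+\frac{\log|x-y|}{8\pi^2},\qquad \Phi(x,y)=2G(x,y)-H(x,x)-H(y,y).
$$

Write $u^\pm=\max\{\pm u,0\}$, so that $u=u^+-u^-$. A solution is *nodal* if $u^+\not\equiv0$ and $u^-\not\equiv0$. The energy of a solution is $\left(\frac12-\frac1{p+1}\right)E(u)$, where

$$
E(u)=\int_\Omega|u|^{p+1}=\int_\Omega|\Delta u|^2 .
$$

Thus a *least energy nodal solution* is one that minimizes $E$ among nodal solutions. Such solutions exist by Alves and Nóbrega [2].

**Theorem 1.** *Assume (G). Let $u_p$ be least energy nodal solutions of (1), and let $x_p^\pm$ be a maximum point of $u_p^\pm$. As $p\to\infty$,*

$$
pE(u_p)\to128\pi^2e,\qquad p\int_\Omega(u_p^\pm)^{p+1}\to64\pi^2e,\qquad \|u_p^\pm\|_\infty\to\sqrt e .
$$

*Along any sequence $p\to\infty$ for which $x_p^\pm\to x^\pm\in\overline\Omega$, the following hold.*

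*(a) The points $x^+$ and $x^-$ are distinct and lie in $\Omega$, and*

$$
pu_p\to64\pi^2\sqrt e\,\big(G(\cdot,x^+)-G(\cdot,x^-)\big)\quad\text{in }C^4_{\rm loc}(\overline\Omega\setminus\{x^+,x^-\}).
$$

*(b) The pair $(x^+,x^-)$ minimizes $\Phi$ among pairs of distinct points of $\Omega$. In particular, with $\nabla_x$ acting on the first variable,*

$$
\nabla_xG(x^+,x^-)=\nabla_xH(x^+,x^+),\qquad \nabla_xG(x^-,x^+)=\nabla_xH(x^-,x^-).
$$

### Previous results

Grossi, Grumiau and Pacella [10] proved the planar second-order analogue, assuming for the pointwise conclusions that $p(\|u_p^+\|_\infty-\|u_p^-\|_\infty)=O(1)$. Santra and Wei [16] treated $\Delta^2u=(u^+)^p$ in dimension four, and their asymptotics were recently refined in [13].

Apart from the minimality assertion in (b), Theorem 1 is the main theorem of Chen, Cheng and Zhao [7, Theorem 1.1]. Theirs is the only proof I know of. It obtains the energy limits from the dual nodal Nehari method of [2], together with the ground state asymptotics and the asymptotically sharp Sobolev inequality of [16]. It then extracts all bubbles, using Lin's classification theorem [14]. Pohozaev identities exclude boundary concentration, determine the masses and locate the points. A decomposition in dual cones [17] separates the two signs.

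### What is new

The proof below uses none of those results. It treats $(u_p^\pm)^p$, after normalization, as probability densities, and rests on two observations.

1. One elementary inequality (Lemma 3) gives the energy lower bound, the height $\sqrt e$, and the concentration of each sign at a single point.
2. The upper and lower energy bounds agree up to a relative error $o(1/p)$. At this precision they detect $\Phi$. This excludes boundary concentration and collision, and gives the equations in (b).

The minimality of $(x^+,x^-)$ and the energy expansion (13) are by-products not contained in [7]. Section 4 recovers the bubble profile of [7, Theorem 1.2] as a corollary. Only that corollary uses Lin's theorem.

Several ideas have antecedents. Inequality (5) is the logarithmic Hardy–Littlewood–Sobolev inequality of Carlen–Loss [6] and Beckner [3], without the best additive constant. Lemma 4 combines Boyd's nonlinear power iteration [4] with the invariant-set method for nodal solutions [15, 17]. Locating a concentration point by energy comparison is familiar from mean field equations [5], and is done for positive solutions of planar Lane–Emden systems in [12].

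### Linear facts used

We use standard linear elliptic theory [1, 9]. Weak solutions of (1) lie in $C^{4,\alpha}(\overline\Omega)$. The function $H$ is symmetric and smooth in $\Omega\times\Omega$, and biharmonic in each variable. We also use the local $L^s$ and Schauder estimates up to the boundary, and the interior bounds for a biharmonic function and its derivatives in terms of its $L^1$ norm.

The only other input is the Green function bound of Dall'Acqua and Sweers [8], stated for $C^{4,\alpha}$ domains in [11, Theorem 1]. With $d(x)=\operatorname{dist}(x,\partial\Omega)$, it reads

$$
G(x,y)\le C\log\Big(1+\frac{d(x)^2d(y)^2}{|x-y|^4}\Big).
$$

Since $d(x)\le d(y)+|x-y|$, this and (G) give

$$
0<G(x,y)\le C\log\Big(1+\frac{d(y)}{|x-y|}\Big). \tag{2}
$$

For a kernel $K$ we write $K[f,g]=\iint K(x,y)f(x)g(y)\,dx\,dy$ and $K[f]=K[f,f]$. We set

$$
Tf=\int_\Omega G(\cdot,y)f(y)\,dy,\qquad q=\frac{p+1}{p},\qquad r=\frac{p+1}{p-1}.
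$$

The embedding $H_0^2(\Omega)\subset L^{p+1}(\Omega)$ is compact, so $T:L^q\to L^{p+1}$ is compact. Moreover, $G[f,g]=\int\Delta Tf\,\Delta Tg$ is an inner product on $L^q$. By (G), $(Tf)^\pm\le T(f^\pm)$.

Constants $C$ do not depend on $p$.

## 2. Three lemmas

**Lemma 2.** *For $x,y\in\Omega$,*

$$
8\pi^2H(x,y)\le\log\big(|x-y|+d(y)\big)+C .
$$

*In particular, $H$ is bounded above, and $H(x,y)\to-\infty$ when $x$ and $y$ tend to the same boundary point.*

*Proof.* If $|x-y|\ge d(y)/2$, then $G(x,y)\le C$ by (2), and the claim follows. For the remaining $x$, consider

$$
h(z)=8\pi^2H(y+d(y)z,y)-\log d(y)=8\pi^2G(y+d(y)z,y)+\log|z| .
$$

This function is biharmonic in the unit ball $B_1$. By (2), it is bounded in $L^1(B_1)$ uniformly in $y$. Hence $|h|\le C$ on $B_{1/2}$. ∎

Let $\mathcal P$ be the set of bounded, compactly supported probability densities on $\mathbb R^4$. For $\rho\in\mathcal P$ put

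$$
S(\rho)=\int\rho\log\rho,\qquad U_\rho(y)=\int\log\frac1{|x-y|}\,\rho(x)\,dx,
$$

$$
I(\rho)=\int U_\rho\,\rho,\qquad L(\rho)=S(\rho)-4I(\rho).
$$

**Lemma 3 (two-point inequality).** *There is an absolute constant $C_0$ such that, for all $\rho\in\mathcal P$ and $y\ne z$,*

$$
3U_\rho(y)+3U_\rho(z)\le S(\rho)+2\log\frac1{|y-z|}+C_0. \tag{3}
$$

*Consequently,*

$$
\sup U_\rho\le S(\rho)-3I(\rho)+C_0, \tag{4}
$$

$$
\Lambda:=\inf_{\mathcal P}L\ge-C_0. \tag{5}
$$

*Proof.* The function $k(x)=|x-y|^{-3}|x-z|^{-3}$ is integrable on $\mathbb R^4$. By translation, rotation and scaling, $\int k=e^{C_0}|y-z|^{-2}$ for an absolute constant $C_0$. Jensen's inequality gives

$$
\int_{\{\rho>0\}}\rho\log\frac k\rho\le\log\int k,
$$

which is (3). Integrating (3) against $\rho(z)\,dz$ gives (4). Integrating once more, against $\rho(y)\,dy$, gives (5). ∎

The last lemma turns two test functions into a nodal solution.

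**Lemma 4.** *Fix $p>1$. Let $f_1,f_2\ge0$ have disjoint supports in $\Omega$, with $\|f_i\|_q=1$. Suppose that $b_i:=G[f_i]-G[f_1,f_2]>0$ for $i=1,2$. Then (1) has a nodal solution $u$ with*

$$
E(u)\le b_1^{-r}+b_2^{-r}.
$$

*Proof.* Let $c=(b_1^{-r}+b_2^{-r})^{-1/r}$ and

$$
\Sigma=\{w\in L^q(\Omega):\ \|w\|_q=1,\ G[w]\ge c\}.
$$

Let $s,t\ge0$ with $s^q+t^q=1$. Since $r=q/(2-q)$, Hölder's inequality gives $b_1s^2+b_2t^2\ge c$. Therefore

$$
G[sf_1-tf_2]=b_1s^2+b_2t^2+(s-t)^2G[f_1,f_2]\ge c .
$$

So $\Sigma$ contains an arc joining $f_1$ to $-f_2$.

For $w\in\Sigma$ define

$$
Aw=\frac{|Tw|^{p-1}Tw}{\|Tw\|_{p+1}^{p}},
$$

so that $\|Aw\|_q=1$. The Hölder and Cauchy–Schwarz inequalities give

$$
G[w]\le\|Tw\|_{p+1}=G[w,Aw]\le G[w]^{1/2}G[Aw]^{1/2}.
$$

Hence

$$
c\le G[w]\le\|Tw\|_{p+1}\le G[Aw]. \tag{6}
$$

Since $T$ is compact, $A$ maps $\Sigma$ continuously into a compact subset of $\Sigma$.

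From $(Tw)^\pm\le T(w^\pm)$ we get

$$
\|(Aw)^\pm\|_q\le\big(c^{-1}\|T\|\,\|w^\pm\|_q\big)^p .
$$

As $p>1$, for small $\eta\in(0,\frac12)$ each of the sets $D_\pm=\{w\in\Sigma:\|w^\mp\|_q<\eta\}$ is mapped into itself by $A$. These sets are disjoint and open in $\Sigma$. The same is then true of $\bigcup_{n\ge0}A^{-n}(D_+)$ and $\bigcup_{n\ge0}A^{-n}(D_-)$. These two unions contain $f_1$ and $-f_2$ respectively, so they cannot cover the connected arc. Thus some orbit $w_n=A^nw_0$ satisfies $\|w_n^\pm\|_q\ge\eta$ for all $n$ and both signs.

By (6), $G[w_n]$ and $\|Tw_n\|_{p+1}$ increase to a common finite limit $\lambda\ge c$. Any limit point $w$ of the orbit changes sign and satisfies

$$
\|w\|_q=1,\qquad \int w\,Tw=\|Tw\|_{p+1}=\lambda .
$$

Equality in Hölder's inequality forces $w=Aw$. Hence $u=\lambda^{-p/(p-1)}Tw$ is a nodal solution of (1), and $E(u)=\lambda^{-r}\le c^{-r}$. ∎

## 3. Proof of Theorem 1

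Write $u=u_p$ and set

$$
\mu_p=\Big(\frac{64\pi^2e}{p+1}\Big)^{r},
$$

so that $p\mu_p\to64\pi^2e$. By (G) and Lemma 2, $\inf\Phi$ is finite.

### Step 1. The upper bound

Fix $\sigma\in\mathcal P$ and distinct points $a_1,a_2\in\Omega$. Let

$$
\varepsilon=e^{-(p+1)/8},\qquad \sigma_i(x)=\varepsilon^{-4}\sigma\Big(\frac{x-a_i}{\varepsilon}\Big).
$$

For large $p$ the functions $\sigma_i$ have disjoint supports in $\Omega$. The derivative of $s\mapsto\log\|\sigma\|_s$ at $s=1$ is $S(\sigma)$. By scaling, therefore,

$$
\|\sigma_i\|_q^2=e\,\|\sigma\|_q^2=e\Big(1+\frac{2S(\sigma)+o(1)}p\Big).
$$

Scaling also gives

$$
G[\sigma_i]-G[\sigma_1,\sigma_2]=\frac{p+1}{64\pi^2}+\frac{I(\sigma)}{8\pi^2}+H(a_i,a_i)-G(a_1,a_2)+o(1).
$$

So Lemma 4 applies to $f_i=\sigma_i/\|\sigma_i\|_q$, with

$$
b_i=\frac{p+1}{64\pi^2e}\left(1-\frac{2L(\sigma)+64\pi^2\big(G(a_1,a_2)-H(a_i,a_i)\big)+o(1)}p\right).
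$$

Since $u$ has least energy among nodal solutions,

$$
E(u)\le b_1^{-r}+b_2^{-r}=2\mu_p\Big(1+\frac{2L(\sigma)+32\pi^2\Phi(a_1,a_2)+o(1)}p\Big).
$$

As $\sigma$, $a_1$ and $a_2$ were arbitrary,

$$
\limsup_{p\to\infty}\,(p-1)\log\frac{E(u)}{2\mu_p}\le2\Lambda+32\pi^2\inf\Phi. \tag{7}
$$

### Step 2. The lower bound and the energy limits

Define

$$
E_\pm=\int_\Omega(u^\pm)^{p+1},\qquad m_\pm=\int_\Omega(u^\pm)^p,\qquad \rho_\pm=\frac{(u^\pm)^p}{m_\pm}\in\mathcal P,
$$

where $\rho_\pm$ is extended by zero outside $\Omega$. Put also

$$
X_\pm=\frac{p-1}2\log\frac{E_\pm}{\mu_p},\qquad \tau_\pm=\frac{64\pi^2}{p+1}\,\frac{E_\pm}{m_\pm^2}.
$$

Equation (1) says that $\pm u=m_\pm T\rho_\pm-m_\mp T\rho_\mp$. Integrating this against $32\pi^2\rho_\pm/m_\pm$ gives

$$
\frac{p+1}2\tau_\pm=4I(\rho_\pm)+32\pi^2H[\rho_\pm]-32\pi^2\frac{m_\mp}{m_\pm}G[\rho_+,\rho_-]. \tag{8}
$$

By Jensen's inequality and the definitions of $X_\pm$ and $\tau_\pm$,

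$$
\begin{aligned}
S(\rho_\pm)&=p\int\rho_\pm\log u^\pm-\log m_\pm\\
&\le p\log\frac{E_\pm}{m_\pm}-\log m_\pm
=X_\pm+\frac{p+1}2(1+\log\tau_\pm).
\end{aligned}
$$

Combining this with (8), we obtain

$$
X_\pm\ge L(\rho_\pm)-32\pi^2H[\rho_\pm]+32\pi^2\frac{m_\mp}{m_\pm}G[\rho_+,\rho_-]+\frac{p+1}2(\tau_\pm-1-\log\tau_\pm). \tag{9}
$$

Each of the four terms on the right is bounded below. For the first two this is (5) and Lemma 2, and the last two are nonnegative. On the other hand, $\sqrt{E_+E_-}\le E(u)/2$, so (7) gives, for large $p$,

$$
X_++X_-\le(p-1)\log\frac{E(u)}{2\mu_p}\le C. \tag{10}
$$

**Hence $X_\pm$ and all four terms on the right of (9) are bounded.**

It follows that $E_\pm/\mu_p\to1$. Thus $pE_\pm\to64\pi^2e$ and $pE(u)\to128\pi^2e$.

It also follows that $\tau_\pm\to1$. The definition of $\tau_\pm$, identity (8) and the relation $S=4I+L$ now give, in turn,

$$
pm_\pm\to64\pi^2\sqrt e,\qquad \frac{I(\rho_\pm)}p\to\frac18,\qquad \frac{S(\rho_\pm)}p\to\frac12. \tag{11}
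$$

### Step 3. Each sign concentrates at one point, with height $\sqrt e$

By (G) and Lemma 2,

$$
u^\pm\le m_\pm T\rho_\pm\le\frac{m_\pm}{8\pi^2}\big(U_{\rho_\pm}+C\big).
$$

Therefore (4) gives

$$
\frac{E_\pm}{m_\pm}\le\|u^\pm\|_\infty\le\frac{m_\pm}{8\pi^2}\big(S(\rho_\pm)-3I(\rho_\pm)+C\big).
$$

Both outer terms tend to $\sqrt e$ by Step 2. Hence $\|u^\pm\|_\infty\to\sqrt e$.

Now fix $\eta>0$ and apply (3) with $z=x_p^\pm$. For $y\in\Omega$ with $|y-x_p^\pm|\ge\eta$,

$$
3u^\pm(y)+3\|u^\pm\|_\infty\le\frac{m_\pm}{8\pi^2}\Big(S(\rho_\pm)+2\log\frac1\eta+C\Big)=4\sqrt e+o(1).
$$

So $u^\pm(y)\le\sqrt e/3+o(1)$, uniformly in such $y$. Since $\sqrt e<2$,

$$
u^\pm\le\tfrac23\quad\text{on }\overline\Omega\setminus B_\eta(x_p^\pm)\quad\text{for all large }p. \tag{12}
$$

From now on we work along a sequence with $x_p^\pm\to x^\pm\in\overline\Omega$. By (11) and (12), outside any fixed neighbourhood of $x^\pm$ we have $\rho_\pm\le Cp(2/3)^p$ for large $p$. Thus $\rho_\pm\rightharpoonup\delta_{x^\pm}$ as measures on $\overline\Omega$.

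### Step 4. Location of the points

The kernels $-H$ and $G$ are bounded below. By Step 2, $m_+/m_-\to1$, and both $-H[\rho_\pm]$ and $G[\rho_+,\rho_-]$ are bounded.

If $x^\pm\in\partial\Omega$, Lemma 2 would give $-H[\rho_\pm]\to+\infty$. Hence $x^\pm\in\Omega$. If $x^+=x^-$, the logarithmic singularity of $G$ would give $G[\rho_+,\rho_-]\to+\infty$. Hence $x^+\ne x^-$.

Since the kernels are bounded below and continuous at the relevant points,

$$
\liminf\big(-H[\rho_\pm]\big)\ge-H(x^\pm,x^\pm),\qquad \liminf G[\rho_+,\rho_-]\ge G(x^+,x^-).
$$

Add the two inequalities (9), and then use (10) and (7). This gives

$$
2\Lambda+32\pi^2\Phi(x^+,x^-)\le\liminf(X_++X_-)\le2\Lambda+32\pi^2\inf\Phi .
$$

So $(x^+,x^-)$ minimizes $\Phi$, and $\nabla\Phi(x^+,x^-)=0$. By the symmetry of $G$ and $H$, this is the system in (b).

Every sequence $p\to\infty$ has a subsequence along which $x_p^\pm$ converge. The same inequalities therefore also show that

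$$
E(u_p)=2\mu_p\Big(1+\frac{2\Lambda+32\pi^2\min\Phi+o(1)}p\Big). \tag{13}
$$

### Step 5. Convergence away from the points

We have $pu=TF_p$, where

$$
F_p=p|u|^{p-1}u=pm_+\rho_+-pm_-\rho_-\rightharpoonup64\pi^2\sqrt e\,(\delta_{x^+}-\delta_{x^-}).
$$

The functions $F_p$ are bounded in $L^1$. By (12), they tend to zero locally uniformly in $\Omega':=\overline\Omega\setminus\{x^+,x^-\}$.

Split the integral $TF_p$ into its parts near $x^\pm$ and the remainder. By (2), the functions $pu$ are locally uniformly bounded in $\Omega'$, and they converge pointwise there to the limit stated in (a).

The local $L^s$ estimates up to the boundary, with $s>4$, now bound $pu$ in $C^1_{\rm loc}(\Omega')$. Since

$$
|\nabla F_p|=p|u|^{p-1}|\nabla(pu)|,
$$

(12) bounds $F_p$ in $C^1_{\rm loc}(\Omega')$. The Schauder estimates then bound $pu$ in $C^{4,\alpha}_{\rm loc}(\Omega')$. By the Arzelà–Ascoli theorem, the convergence holds in $C^4_{\rm loc}(\Omega')$. This completes the proof of Theorem 1. ∎

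## 4. The bubble profile

For this section only, we use the following theorem of Lin [14]. If $\Delta^2W=e^W$ in $\mathbb R^4$, $\int e^W<\infty$, and $W(z)=o(|z|^2)$ at infinity, then

$$
W(z)=4\log\frac{2\lambda}{1+\lambda^2|z-z_0|^2}+\log24
$$

for some $\lambda>0$ and $z_0\in\mathbb R^4$. In particular, $\int e^W=64\pi^2$.

**Corollary 5** ([7, Theorem 1.2]). *In the setting of Theorem 1, let $\varepsilon_p^\pm=(p\|u_p^\pm\|_\infty^{p-1})^{-1/4}$. Then*

$$
W_p^\pm(z):=p\,\frac{u_p(x_p^\pm+\varepsilon_p^\pm z)-u_p(x_p^\pm)}{u_p(x_p^\pm)}\longrightarrow-4\log\Big(1+\frac{|z|^2}{8\sqrt6}\Big)\quad\text{in }C^4_{\rm loc}(\mathbb R^4).
$$

*Moreover, the rescaled sets $(\{\pm u_p>0\}-x_p^\pm)/\varepsilon_p^\pm$ contain any given ball for large $p$.*

*Proof.* It suffices to treat the sign $+$ and to show that every sequence has a subsequence with the stated limit. We may thus assume $x_p^\pm\to x^\pm$. Write $M=\|u^+\|_\infty$, $\varepsilon=\varepsilon_p^+$ and $W_p=W_p^+$. Then $\varepsilon\to0$, $W_p\le W_p(0)=0$, and

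$$
\Delta^2W_p=g_p:=\Big|1+\frac{W_p}p\Big|^{p-1}\Big(1+\frac{W_p}p\Big),\qquad \int|g_p|=\frac{p(m_++m_-)}M\le C.
$$

Choose a ball $B=B_{2\eta}(x^+)$ whose closure lies in $\Omega\setminus\{x^-\}$. By (12), $|u|\le M$ on $B$ for large $p$. So $|g_p|\le1$ on the rescaled ball.

By (2), the biharmonic functions $H(\cdot,y)$ are bounded in $L^1(\Omega)$ uniformly in $y$. Hence $|\nabla_xG(x,y)|\le C/|x-y|$ for $x\in B$ and $y\in\Omega$. For $|z|\le\eta/\varepsilon$ and large $p$, Green's representation therefore gives

$$
|\nabla W_p(z)|\le C\int\frac{|g_p(\zeta)|}{|z-\zeta|}\,d\zeta\le C\int_{B_1(z)}\frac{d\zeta}{|z-\zeta|}+C\int|g_p|\le C.
$$

It follows that $|\nabla g_p|\le C$ there as well. By the Schauder estimates, a subsequence of $W_p$ converges in $C^4_{\rm loc}(\mathbb R^4)$ to a globally Lipschitz solution $W$ of $\Delta^2W=e^W$. Fatou's lemma gives $\int e^W<\infty$.

Lin's theorem now applies, and $W\le W(0)=0$ forces $z_0=0$ and $\lambda^2=1/(8\sqrt6)$. Finally, on any fixed ball, $u(x_p^++\varepsilon z)=M(1+W_p(z)/p)>0$ for large $p$. ∎
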